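\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Cay{\mathrm{Cay}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\Ad{\mathrm{Ad}}
\newcommand\SL{\mathrm{SL}}
\newcommand\GL{\mathrm{GL}}
\newcommand\Sp{\mathrm{Sp}}
\newcommand\Spin{\mathrm{Spin}}
\newcommand\PSL{\mathrm{PSL}}
\newcommand\PSp{\mathrm{PSp}}
\newcommand\POm{\mathrm{P}\Omega}
\newcommand\ppd{\mathrm{ppd}}
\newcommand\F{\mathbb{F}}
\newcommand\bG{\mathbf{G}}
\newcommand\Gad{\mathbf{G}_{\mathrm{ad}}}
\newcommand\g{\mathfrak{g}}

\numberwithin{equation}{section}

\title{\textbf{Cubic graphical regular representations of classical simple groups: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

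\begin{document}

\maketitle

\begin{abstract}
A Cayley graph of a group $G$ is a graphical regular representation (GRR) of $G$ if the right translations are its only automorphisms. Xia, Zheng and Zhou showed that, in eleven families of classical simple groups over fields of even order $q$, any element $x$ of a suitable prime order and a random involution $y$ yield a cubic GRR with probability tending to $1$ as $q\to\infty$. We give a short proof of their theorem which treats all eleven families at once. It needs no list of maximal subgroups and no count of the involutions in any proper subgroup. Instead, we show that every unsuccessful $y$ satisfies one of $O(q^{1/2})$ nontrivial polynomial equations of bounded degree.
\end{abstract}

\section{Introduction}

Let $S$ be an inverse-closed set of non-identity elements of a group $G$. The \emph{Cayley graph} $\Cay(G,S)$ has the elements of $G$ as its vertices and the pairs $\{g,sg\}$, with $g\in G$ and $s\in S$, as its edges. Right translations are automorphisms of this graph, and when there are no others the graph is called a \emph{graphical regular representation} (\emph{GRR}) of $G$.

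The determination of the finite groups with a GRR was completed by Godsil \cite{Godsil1981}. For valency three, Xia and Fang \cite{XF} conjectured that only finitely many finite non-abelian simple groups lack a cubic GRR. Work of Godsil \cite{Godsil1983}, Fang, Li, Wang and Xu \cite{FLWX}, Leemans and Liebeck \cite{LL}, Spiga \cite{Spiga}, Xia \cite{Xia} and others reduced the conjecture to some classical groups of small dimension in characteristic $2$. These were settled by Xia, Zheng and Zhou \cite{XZZ}, whose main theorem is the subject of this paper.

Write $\ppd(2,m)$ for the set of \emph{primitive prime divisors} of $2^m-1$, that is, the odd primes modulo which $2$ has order $m$. A \emph{random involution} of $G$ is one drawn from the uniform distribution on all involutions of $G$.

\begin{theorem}[{\cite[Theorem 1.2]{XZZ}}]\label{main}
Let $q=2^f$, let $(G,e)$ be a pair in Table \ref{groups}, and let $x\in G$ have order $r\in\ppd(2,ef)$. If $y$ is a random involution of $G$, then $\Cay(G,\{x,x^{-1},y\})$ is a GRR of $G$ with probability tending to $1$ as $q\to\infty$.
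\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l}
\hline
$G$ & $n$ & $e$\\ \hline
$\PSL_n(q)$ & $4,6,8$ & $n$\\
$\PSp_n(q)$ & $6,8$ & $n$\\
$\POm^+_n(q)$ & $8,10,12$ & $n-2$\\
$\POm^-_n(q)$ & $8,10,12$ & $n$\\ \hline
\end{tabular}
\caption{The groups $G$ and the integers $e$}\label{groups}
\end{table}

By a criterion of Godsil, two things have to be shown for most $y$: that $x$ and $y$ generate $G$, and that no automorphism of $G$ inverts $x$ and fixes $y$. The proof in \cite{XZZ}, which is the only one we know of, builds on \cite{King,Xia} and proceeds family by family. For the first task it lists the maximal subgroups containing $x$ and bounds the number of involutions in each. For the second it bounds the number of involutions in the centralizer of each involutory automorphism inverting $x$.

We dispense with both computations. Generation is deduced from the fact that a maximal torus of a simple algebraic group lies in only finitely many closed subgroups. To pass to the finite group we use a general theorem of Larsen and Pink \cite{LP}, which does not depend on the classification of finite simple groups. The unwanted automorphisms are excluded by traces of $xy$ and one cubic polynomial in the entries of $y$.

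Several of the ideas are borrowed. The passage from Zariski dense subgroups to finite groups through spans of words and traces follows Guralnick, Liebeck, L\"ubeck and Shalev \cite{GLLS}. They work with a fixed variety of tuples, whereas our $x$ changes with $q$. We obtain uniformity in $x$ from an estimate of Schwartz--Zippel type, as used by Breuillard, Green, Guralnick and Tao \cite{BGGT} to escape from subfield and other subgroups. Proposition \ref{alg}(b) is essentially a special case of the much more general results of Gerhardt \cite{Ger} and Burness, Gerhardt and Guralnick \cite{BGG}. We prove it directly, combining a standard tangent space calculation with the familiar use of overgroups of a maximal torus (compare \cite{Gur}). The cubic polynomial is the classical cycle condition for a matrix to be diagonally similar to its transpose, as in Kolmogorov's criterion for reversibility.

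\begin{remark}
Our proof bounds the probability of failure by $cq^{-1/2}$, where $c$ is an absolute constant. So it gives the existence of cubic GRRs for all large $q$, which is what the conjecture of Xia and Fang requires. The computations in \cite{XZZ} also give sharper error terms and explicit thresholds for $q$ \cite[Theorem 1.4]{XZZ}, and we do not recover these.
\end{remark}

In the next section we collect the results to be quoted and explain the method. Section \ref{sec:alg} concerns algebraic groups, and the last two sections deal with generation and automorphisms. Theorem \ref{main} follows from Propositions \ref{gen} and \ref{aut}.

\section{Preliminaries and methodologies}

From now on $G$, $q$, $r$ and $x$ are as in Theorem \ref{main}. The word ``bounded'' and the symbol $O$ refer to absolute constants.

Let $k$ be an uncountable algebraically closed field of characteristic $2$. Let $\bG$ be the simply connected group $\SL_n(k)$, $\Sp_n(k)$ or $\Spin_n(k)$ corresponding to $G$. Denote its centre by $Z$, its Weyl group by $W$, its Lie algebra by $\g$, its number of positive roots by $N$, and its natural module by $V$. This module is irreducible of dimension $n$. As an abstract group, the adjoint group $\Gad$ is $\bG/Z$. We write $\Aut(\bG)$ for the group of algebraic automorphisms of $\bG$, in which the inner automorphisms have finite index.

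Let $\varphi$ be the standard Frobenius map of $\bG$ over $\F_2$. Put $F=\varphi^f$, except that for $\POm_n^-(q)$ we put $F=\sigma\varphi^f$ with $\sigma$ the standard graph automorphism of order $2$. Then $G$ is the image in $\Gad$ of the fixed point group $\bG^F$. Since $r>e$, the prime $r$ does not divide $|W|$. Since $|Z|\in\{1,3\}$ and $r\geq5$, the element $x$ and each involution of $G$ have unique preimages of the same order in $\bG$. These lie in $\bG^F$, and we denote them by the same letters.

\subsection{Quoted results}

For $S\subseteq G$, let $\Aut(G,S)$ be the setwise stabilizer of $S$ in $\Aut(G)$. The following consequence of \cite[Theorem 3]{Godsil1983} is also the starting point of \cite{XZZ}.

\begin{theorem}[Godsil]\label{godsil}
Let $H$ be a finite non-abelian simple group all of whose proper subgroups have index greater than $47$. Suppose that $H$ is generated by an element $s$ of odd prime order and an involution $t$, and that $\Aut(H,\{s,s^{-1},t\})=1$. Then $\Cay(H,\{s,s^{-1},t\})$ is a GRR of $H$.
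\end{theorem}

\begin{theorem}[Larsen--Pink {\cite[Theorem 0.6]{LP}}]\label{lp}
There is a finite-dimensional rational representation $\rho$ of $\Gad$ with the following property. If $\Gamma\leq\Gad$ is finite and every $\rho(\Gamma)$-invariant subspace is $\rho(\Gad)$-invariant, then
\[
[\Gad^{F'},\Gad^{F'}]\leq\Gamma\leq\Gad^{F'}
\]
for some Frobenius map (Steinberg endomorphism) $F'$ of $\Gad$.
\end{theorem}

We also use three standard facts about groups of Lie type. Note that none of our groups $\bG$ has an endomorphism of Suzuki or Ree type.

\begin{itemize}
\item[(F1)] Every automorphism of $G$ is induced by $a\varphi^j$ for some $a\in\Aut(\bG)$ and $0\leq j<f$ \cite[Section 2.5]{GLS}.
\item[(F2)] Every Frobenius map of $\Gad$ is induced by $a\varphi^j$ for some $a\in\Aut(\bG)$ and $j\geq1$. Its fixed point group is almost simple, and has a simple derived subgroup whose Sylow $2$-subgroups have order $2^{jN}$ \cite[Chapters 22 and 24]{MT}.
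\item[(F3)] (Tits' lemma, see \cite[(1.6)]{Seitz}.) A proper subgroup of odd index in $G$ lies in a proper parabolic subgroup. It therefore has a nontrivial normal $2$-subgroup, namely the unipotent radical of that parabolic subgroup.
\end{itemize}

\subsection{The elements $x$ and $y$}

Choose a maximal torus $T$ of $\bG$ containing $x$, and a basis of $V$ consisting of weight vectors for $T$. In the linear case these are $v_1,\dots,v_n$, where $v_i$ has weight $\varepsilon_i$. Otherwise they are $v_{\pm1},\dots,v_{\pm n/2}$, where $v_{\pm i}$ has weight $\pm\varepsilon_i$. For a root $\beta$, let $U_\beta=\{u_\beta(t):t\in k\}$ be the root subgroup and $\g_\beta$ the root space.

\begin{lemma}\label{regular}
No root takes the value $1$ at $x$, and so $T$ is the only maximal torus containing $x$. The basis can be numbered so that $\langle v_1\rangle$, $\langle v_2\rangle$ and $\langle v_3\rangle$ are full eigenspaces of $x$.
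\end{lemma}

\begin{proof}
The characteristic polynomial of $x$ on $V$ has coefficients in $\F_q$, and $q$ has order $e$ modulo $r$. So each eigenvalue other than $1$ has $e$ distinct conjugates over $\F_q$. As $2e>n$, there are $e$ simple eigenvalues other than $1$, and the remaining $n-e\in\{0,2\}$ eigenvalues equal $1$. Hence two distinct weights of $V$ agree at $x$ only if $G=\POm_n^+(q)$, and then only one pair does, which we may take to be $\pm\varepsilon_{n/2}$. The lemma follows, because every root is a difference of two weights of $V$, while in the orthogonal case $2\varepsilon_{n/2}$ is not a root and $n/2>3$.
\end{proof}

We keep this numbering. Next we recall the classes of involutions from \cite[Sections 4, 7 and 8]{AS}; see also \cite[Chapter 3]{BG}. Let $y$ be an involution, and let $\ell\leq n/2$ be the rank of $y-1$ on $V$. In the linear case $y$ has type $j_\ell$. Otherwise $y$ has type $a_\ell$ if every $v\in V$ is orthogonal to $yv$, and if not it has type $b_\ell$ or $c_\ell$ according as $\ell$ is odd or even. In the orthogonal case $\ell$ is even. If a type occurs in $G$, then the number of involutions of that type lies between two positive constant multiples of $q^d$, with $d$ as in Table \ref{classes}.

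\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|l|l}
\hline
$G$ & $d$ & Largest type & $\Pi$\\ \hline
$\PSL_n(q)$ & $j_\ell$: $2\ell(n-\ell)$ & $j_{n/2}$ & $\varepsilon_{2i-1}-\varepsilon_{2i}$ \ $(1\leq i\leq n/2)$\\ \hline
$\PSp_n(q)$ & $a_\ell$: $\ell(n-\ell)$ & $b_3$ $(n=6)$ & $\varepsilon_1-\varepsilon_2$, \ $2\varepsilon_i$ \ $(3\leq i\leq n/2)$\\
 & $b_\ell,c_\ell$: $\ell(n-\ell+1)$ & $c_4$ $(n=8)$ & \\ \hline
$\POm^\pm_n(q)$ & $a_\ell$: $\ell(n-\ell-1)$ & $c_4$ $(n=8,10)$ & $\varepsilon_{2i-1}\pm\varepsilon_{2i}$ \ $(1\leq i\leq n/4)$\\
 & $c_\ell$: $\ell(n-\ell)$ & $c_6$ $(n=12)$ & \\ \hline
\end{tabular}
\caption{The types of involutions}\label{classes}
\end{table}

In each case $d$ is largest for exactly one type. This type occurs in $G$, and in $\bG$ it forms a single conjugacy class $C$, with representative $\prod_{\beta\in\Pi}u_\beta(1)$ for the set of roots $\Pi$ in Table \ref{classes}. Thus a random involution of $G$ lies in $C$ with probability $1-O(q^{-1})$.

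\subsection{The method}

Fix a closed embedding $\bG\leq\SL_m(k)$ over $\F_2$. In the orthogonal case we obtain it by embedding $\bG\rtimes\langle\sigma\rangle$, so that $\sigma$ is conjugation by a matrix. The \emph{degree} of a regular function on $\bG$ is the least degree of a polynomial in the matrix entries representing it. Multiplication and conjugation by a fixed element are linear in these entries, so they preserve degrees. This is why our estimates will not depend on $x$ or $T$.

\begin{lemma}\label{count}
Let $P$ be a regular function of bounded degree on $\bG$ which is not identically zero on $C$. Then a random involution $y$ of $G$ satisfies $P(y)=0$ with probability $O(q^{-1})$.
\end{lemma}

\begin{proof}
It suffices to consider $y=gy_0g^{-1}$, where $y_0\in C\cap\bG^F$ is fixed and $g$ is uniform in $\bG^F$. The function $g\mapsto P(gy_0g^{-1})$ on $\bG$ is nonzero and has bounded degree. So its zero set has dimension less than $\dim\bG$, and by B\'ezout's theorem the sum of the degrees of its components is bounded.

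The map $F$ extends to a $q$-semilinear bijection of the space of $m\times m$ matrices, and so it fixes a basis of this space. In this basis the elements of $\bG^F$ have coordinates in $\F_q$. An irreducible affine variety of dimension $s$ and degree $\delta$ has at most $\delta q^s$ such points: choose a coordinate $X$ which is not constant on it, intersect with the $q$ hyperplanes $X=c$ for $c\in\F_q$, and use induction on $s$. Our function therefore has $O(q^{\dim\bG-1})$ zeros in $\bG^F$, whereas $|\bG^F|$ is at least a positive constant multiple of $q^{\dim\bG}$.
\end{proof}

Using this lemma we will prove, in Propositions \ref{gen} and \ref{aut}, that each of the following holds with probability $1-O(q^{-1/2})$:
\begin{itemize}
\item[(i)] $G=\langle x,y\rangle$;
\item[(ii)] no automorphism of $G$ inverts $x$ and fixes $y$.
\end{itemize}
This will prove Theorem \ref{main}. Indeed, an element of $\Aut(G,\{x,x^{-1},y\})$ fixes $y$ and maps $x$ to $x^{\pm1}$. By (ii) it fixes $x$, and by (i) it is then trivial. Moreover, once $|G|>47!$, the simple group $G$ has no proper subgroup of index at most $47$, and Theorem \ref{godsil} applies.

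\section{Algebraic groups}\label{sec:alg}

By a \emph{class function} we mean a regular function on $\bG$ which is constant on conjugacy classes. The following proposition supplies all but one of the polynomials we need.

\begin{prop}\label{alg}
\begin{itemize}
\item[\rm(a)] No nonzero class function vanishes identically on $xC$.
\item[\rm(b)] There exists $y\in C$ such that $\langle x,y\rangle$ is Zariski dense in $\bG$.
\end{itemize}
\end{prop}

Both parts rest on a well-known lemma.

\begin{lemma}\label{over}
A maximal torus $S$ of $\bG$ lies in only finitely many closed subgroups $H$, and for each of them $|H:H^\circ|$ divides $|W|$.
\end{lemma}

\begin{proof}
The identity component $H^\circ$ is generated by $S$ and some of the root subgroups relative to $S$ \cite[Proposition 13.20]{Borel}. The maximal tori of $H^\circ$ are conjugate in $H^\circ$, so $H=H^\circ N_H(S)$. Both claims follow, as $N_H(S)/S$ is a subgroup of $N_{\bG}(S)/S\cong W$.
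\end{proof}

The class $C$ is an irreducible variety and generates $\bG$. So, by Lemma \ref{over},
\[
C_0=\{y\in C:\text{no proper closed subgroup of $\bG$ contains both $T$ and $y$}\}
\]
is a nonempty open subset of $C$.

\begin{proof}[Proof of Proposition \ref{alg}]
(a) Take $y\in C_0$. A class function which vanishes on $xC$ vanishes on the image of the morphism
\[
\pi:\bG\times\bG\to\bG,\qquad (g,h)\mapsto gxg^{-1}\,hyh^{-1}.
\]
So it suffices to show that $\pi$ is dominant, and for this that its differential at $(1,1)$ is surjective. After translating by $x^{-1}$ on the left and by $y^{-1}$ on the right, the image of this differential is
\[
\mathfrak m=(\Ad\,x^{-1}-1)\g+(1-\Ad\,y)\g .
\]
By Lemma \ref{regular} the first summand is the sum of all the root spaces.

Let $\xi\in\g^*$ vanish on $\mathfrak m$. Then $\xi$ is fixed by $T$, because it vanishes on the root spaces, and it is fixed by $y$. Since $y\in C_0$, it is fixed by $\bG$. For each root $\beta$ we have, in a Chevalley basis,
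\[
(\Ad\,u_\beta(1)-1)E_{-\beta}=h_\beta-E_\beta ,
\]
where $E_{\pm\beta}\in\g_{\pm\beta}$ and $h_\beta$ is given by the coroot of $\beta$. Hence $\xi(h_\beta)=0$. As $\bG$ is simply connected, the $h_\beta$ span the Lie algebra of $T$. Thus $\xi=0$, and $\mathfrak m=\g$.

(b) By \cite[Section 6]{Steinberg}, a class function has the same value at an element and at its semisimple part, and every $W$-invariant regular function on $T$ extends to a class function. So for each nontrivial character $\mu$ of $T$ there is a nonzero class function $f_\mu$ with
\[
f_\mu(t)=\prod_{w\in W}(\mu(t^w)-1)\qquad(t\in T).
\]
By (a), each condition $f_\mu(xy)\neq0$ defines a nonempty open subset of $C$. There are only countably many $\mu$ and $k$ is uncountable, so some $y\in C_0$ satisfies all these conditions. Let $H$ be the closure of $\langle x,y\rangle$.

The semisimple part of $xy$ lies in $H$. It is conjugate to an element of $T$ which is in the kernel of no nontrivial character, and which therefore generates a dense subgroup of $T$. Hence $H$ contains a maximal torus of $\bG$. As $r$ does not divide $|W|$, Lemma \ref{over} gives $x\in H^\circ$. Being semisimple, $x$ lies in a maximal torus of $H^\circ$. This torus is maximal in $\bG$, so it is $T$ by Lemma \ref{regular}. Thus $H$ contains $T$ and $y$, and $H=\bG$.
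\end{proof}

The following consequence of part (a) will dispose of both subfield subgroups and field automorphisms.

\begin{lemma}\label{field}
With probability $1-O(q^{-1/2})$, a random involution $y$ of $G$ has the following property.
\begin{itemize}
\item[$(*)$] If $a\in\Aut(\bG)$, $j\geq0$, and $a\varphi^j(xy)$ is conjugate to $(xy)^{\pm1}$ modulo $Z$, then $f$ divides $j$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\tau(g)$ be the trace of $\Ad\,g$ on $\g$. On $T$ this class function is a constant plus the sum of the roots. So it is not constant, by the linear independence of characters, and it satisfies $\tau(g^{-1})=\tau(g)$. It is also invariant under $\Aut(\bG)$ and under multiplication by $Z$, and $\tau(\varphi(g))=\tau(g)^2$. In particular $\tau(\bG^F)\subseteq\F_q$.

For each $c\in k$, Proposition \ref{alg}(a) and Lemma \ref{count} show that $\tau(xy)=c$ with probability $O(q^{-1})$. At most $2q^{1/2}$ elements lie in proper subfields of $\F_q$. Hence $\F_2(\tau(xy))=\F_q$ with probability $1-O(q^{-1/2})$. For such $y$, the hypothesis of $(*)$ gives $\tau(xy)^{2^j}=\tau(xy)$, and so $f$ divides $j$.
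\end{proof}

\section{Generation}

In this section we transfer Proposition \ref{alg}(b) to the finite group.

\begin{prop}\label{gen}
A random involution $y$ of $G$ satisfies $G=\langle x,y\rangle$ with probability $1-O(q^{-1/2})$.
\end{prop}

\begin{proof}
Regard the representation $\rho$ of Theorem \ref{lp} as a representation of $\bG$. Let $R$ be the linear span of $\rho(\bG)$, and let $s=\dim R$. By Proposition \ref{alg}(b) there exists $y_0\in C$ such that $\rho(\langle x,y_0\rangle)$ spans $R$. As $x$ and $y_0$ have finite order, $\rho(x)$ and $\rho(y_0)$ generate the algebra $R$. The span of the products of at most $i$ of these generators grows strictly with $i$ until it equals $R$. So there are positive words $w_1,\dots,w_s$ of length less than $s$ such that the $\rho(w_i(x,y_0))$ form a basis of $R$.

For $g\in\bG$, let $P(g)$ be the determinant of the $s$ vectors $\rho(w_i(x,g))$ with respect to a fixed basis of $R$. Then $P$ has bounded degree and $P(y_0)\neq0$. By Lemmas \ref{count} and \ref{field} we may assume that $P(y)\neq0$ and that $y$ satisfies $(*)$.

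Let $\Gamma$ be the subgroup of $G$ generated by $x$ and $y$. Since $\rho(\Gamma)$ spans $R$, Theorem \ref{lp} applies to $\Gamma$. By (F2), the resulting Frobenius map is induced by some $a\varphi^j$ with $j\geq1$, and $\Gamma$ is almost simple of order divisible by $2^{jN}$. As $a\varphi^j$ fixes $xy$ modulo $Z$, property $(*)$ gives $j\geq f$. The Sylow $2$-subgroups of $G$ have order $2^{fN}$, so $\Gamma$ has odd index in $G$. An almost simple group has no nontrivial normal $2$-subgroup, and therefore $\Gamma=G$ by (F3).
\end{proof}

\section{Automorphisms}

It remains to prove the following.

\begin{prop}\label{aut}
For a random involution $y$ of $G$, the probability that some automorphism of $G$ inverts $x$ and fixes $y$ is $O(q^{-1/2})$.
\end{prop}

For $g\in\bG$, let $[g]=(g_{ij})$ be the matrix of $g$ in our basis of $V$, and define
\[
\Delta(g)=g_{12}\,g_{23}\,g_{31}-g_{21}\,g_{32}\,g_{13}.
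\]
This function has bounded degree.

\begin{lemma}\label{cubic}
The function $\Delta$ is not identically zero on $C$.
\end{lemma}

\begin{proof}
Let $\beta=\varepsilon_1-\varepsilon_2$, and let $\gamma=2\varepsilon_3$ in the symplectic case and $\gamma=\varepsilon_3-\varepsilon_4$ otherwise. The representative of $C$ from Table \ref{classes} is $u_\beta(1)u_\gamma(1)u$, where the product $u$ of the remaining factors fixes $v_1$, $v_2$ and $v_3$. The subgroup $\langle U_\gamma,U_{-\gamma}\rangle\cong\SL_2(k)$ fixes $v_1$ and $v_2$ and commutes with $u_\beta(1)$ and $u$. Choose $c\in k\setminus\{0,1\}$. Conjugating in this subgroup, we can replace $u_\gamma(1)$ by the involution $\left(\begin{smallmatrix}c&c+1\\c+1&c\end{smallmatrix}\right)$. This gives an element of $C$ whose submatrix in rows and columns $1,2,3$ is the matrix $A$ below:
\[
A=\begin{pmatrix}1&1&0\\0&1&0\\0&0&c\end{pmatrix},\qquad
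B=\begin{pmatrix}0&0&c\\1&0&1\\0&1&c\end{pmatrix}.
\]
The minimal polynomial of $A$ is $(X+1)^2(X+c)$, so $A$ is conjugate under $\SL_3(k)$ to the companion matrix $B$. The root subgroups for $\pm(\varepsilon_1-\varepsilon_2)$ and $\pm(\varepsilon_2-\varepsilon_3)$ generate a group which induces $\SL_3(k)$ on $\langle v_1,v_2,v_3\rangle$ and preserves the span of the other basis vectors. Hence $C$ contains an element with submatrix $B$, and at this element $\Delta$ takes the value $c\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{aut}]
Let $\chi(g)$ be the trace of $g$ on $V$. For $a\in\Aut(\bG)$, define the class function
\[
\chi_a(g)=\chi(a(g))-\chi(g^{-1}).
\]
It depends on $a$ only modulo inner automorphisms, so these functions form a finite set which is independent of $q$. By Proposition \ref{alg}(a) and Lemmas \ref{count}, \ref{field} and \ref{cubic}, with probability $1-O(q^{-1/2})$ the involution $y$ satisfies $(*)$ and
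\begin{equation}\label{good}
\Delta(y)\neq0,\qquad \chi_a(xy)\neq0\ \text{ whenever }\chi_a\neq0 .
\end{equation}

Suppose that for such a $y$ some automorphism of $G$ inverts $x$ and fixes $y$. By (F1) it is induced by $a\varphi^j$ with $0\leq j<f$. By the uniqueness of our preimages, $a\varphi^j$ inverts $x$ and fixes $y$ in $\bG$ as well. Hence
\[
a\varphi^j(xy)=x^{-1}y=y(xy)^{-1}y^{-1}.
\]
By $(*)$ we have $j=0$. The same equation now gives $\chi_a(xy)=0$, and so $\chi_a=0$ by \eqref{good}. The irreducible representations $g\mapsto[a(g)]$ and $g\mapsto[g^{-1}]^{\mathsf T}$ thus have the same trace, and are therefore equivalent. That is, there exists $D\in\GL_n(k)$ such that
\[
[a(g)]=D\,[g^{-1}]^{\mathsf T}D^{-1}\qquad\text{for all }g\in\bG .
\]
Taking $g=x$ shows that $D$ commutes with the diagonal matrix $[x]$. By Lemma \ref{regular}, the only nonzero entries of $D$ in rows $1,2,3$ or in columns $1,2,3$ are then its diagonal entries $d_1,d_2,d_3$. Taking $g=y$, we obtain
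\[
y_{st}=d_s\,y_{ts}\,d_t^{-1}\qquad(1\leq s,t\leq3).
\]
Multiplying these equations for $(s,t)=(1,2),(2,3),(3,1)$ yields $\Delta(y)=0$, contrary to \eqref{good}.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
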